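\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tp}{top}
\newcommand{\op}{\mathrm{o}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\vdim}{\mathrm{vdim}}
\newcommand{\modd}{\mathrm{mod}}
\newcommand{\Db}{\mathbf{D}^{b}}
\newcommand{\Dsing}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sI}{\mathscr{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
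\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title[Singular equivalences with level and Nakayama's lemma]{On singular equivalences of Morita type with level and Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dalezios proved that between Gorenstein algebras with separable semisimple quotients, a singular equivalence given by a complex of bimodules which is perfect on both sides is, up to shift, of Morita type with level. We give a short proof which applies Nakayama's lemma to minimal bimodule resolutions and avoids singularity categories of enveloping algebras. As complements, we halve Dalezios' value for the level and show that the Gorenstein hypothesis can be removed.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{singularity category} $\Dsing(A):=\Db(\modd(A))/\perf(A)$ of a finite dimensional algebra $A$ records the behaviour of projective resolutions in high degrees. By Buchweitz~\cite{Buch}, it is equivalent to the stable category of maximal Cohen-Macaulay modules when $A$ is Gorenstein, and so to the stable module category when $A$ is self-injective.

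An equivalence between such categories is most useful when both it and its inverse come from bimodules. This is the idea behind the stable equivalences of Morita type of Brou\'e~\cite{Broue}, which Wang~\cite{Wang} extended as follows. Let ${}_BM_A$ and ${}_AN_B$ be finitely generated bimodules, each projective on both sides. The pair $(M,N)$ defines a \textit{singular equivalence of Morita type with level $l$} if
\[
N\otimes_BM\simeq\Omega^l_{A^e}(A)\qquad\mbox{and}\qquad M\otimes_AN\simeq\Omega^l_{B^e}(B),
\]
where $\simeq$ means isomorphism in the stable category of bimodules. Brou\'e's notion is the case $l=0$.

Rickard~\cite[Thm.~3.2]{Rick} showed that for self-injective algebras with separable semisimple quotients, $N$ exists as soon as $M\otimes_A-$ is a stable equivalence. The purpose of this paper is to give a simpler proof of the following generalization, due to Dalezios~\cite{Da}.

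\begin{introthm}
Let $A$ and $B$ be finite dimensional Gorenstein algebras over a field $k$, with $A/\rad(A)$ and $B/\rad(B)$ separable. Let $X$ be a complex of finitely generated $B$-$A$--bimodules, perfect on each side, such that
\[X\otimes^{\mathbf L}_A-\colon\Dsing(A)\rightarrow\Dsing(B)\]
is an equivalence. Then this functor is isomorphic to a shift of $M\otimes_A-$, for some pair $(M,N)$ which defines a singular equivalence of Morita type with level.
\end{introthm}

The difficulty is to pass from an equivalence of one-sided categories to isomorphisms of bimodules. In \cite{Da} this takes two stages. First, a perfectness criterion for complexes of bimodules is applied to the cones of a unit and a counit, and gives isomorphisms in $\Dsing(A^e)$ and $\Dsing(B^e)$ \cite[Lemma~3.5, Thm.~3.6]{Da}. These are then carried to the stable categories, using that the enveloping algebras are Gorenstein and Buchweitz's theorem. Qin~\cite[Thm.~3.1]{Qin} keeps the first stage and uses Wei's syzygies of complexes for the second. The most economical arrangement we know is that of Chen, Liu and Wang~\cite[Lemma~4.1, Prop.~4.8]{CLW}, combined with \cite[Lemma~3.4]{Da}. They begin by replacing $X$ with a bimodule, and isolate the passage to bimodule syzygies as a lemma.

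We keep their arrangement and claim no novelty for it. The simplification is in the passage itself, where one application of Nakayama's lemma replaces both stages. Lift the unit, or the counit, to minimal bimodule resolutions. Modulo the radical, the lift is a map of one-sided $\Tor$ groups, which the hypothesis makes bijective in high degrees. So the two resolutions are isomorphic from some degree on, and hence so are the syzygies. No perfectness criterion for bimodules is needed, nor any theorem comparing a singularity category with a stable category. The proof uses only the textbook facts recalled in Section~\ref{sec:prelim}.

A few more lines give an explicit level. We write $\vdim(A)$ for the injective dimension of a Gorenstein algebra $A$ over itself.

\begin{introcor}
Let $A$ and $B$ be as in the Theorem. Let $M$ be a finitely generated $B$-$A$--bimodule, projective on both sides, such that $M\otimes_A-\colon\Dsing(A)\to\Dsing(B)$ is an equivalence, and put $M^\vee:=\Hom_B(M,B)$. Then for every $l\geqslant\max\{\vdim(A),\vdim(B)\}$ the pair $(M,\Omega^l_{A\otimes_kB^{\op}}M^\vee)$ defines a singular equivalence of Morita type with level $l$.
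\end{introcor}

The Corollary of \cite{Da}, stated there in terms of maximal Cohen-Macaulay modules, has $l=2\max\{\vdim(A),\vdim(B)\}$. For self-injective algebras, $l=0$ gives Rickard's theorem.

The proof of the Theorem consists of Lemma~\ref{lem:key} and \S\ref{proof_main}. The Corollary is proved in \S\ref{proof_cor}. Section~\ref{sec:general} is a complement on which these proofs do not depend. There we use minimal resolutions once more to remove the Gorenstein hypothesis from the Theorem. This appears to be new: the extensions in \cite{CLW,Qin} retain a finiteness assumption on a dual of $X$; see also \cite{HQW}.

\section{Preliminaries}
\label{sec:prelim}

Algebras are finite dimensional over a field $k$, and modules are finitely generated left modules unless stated otherwise. For an algebra $R$ we put $\bar R:=R/\rad(R)$, and for an $R$--module $U$ we put $\tp U:=U/\rad(R)U$.

\subsection{Complexes}
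Complexes are indexed homologically. We write $\sP_{<n}$ for the subcomplex of $\sP$ formed by the terms of degree less than $n$, and $\sP_{\geqslant n}$ for the quotient by it. A projective resolution $\sP$ is \textit{minimal} if $\tp\sP$ has zero differential. If $\sP$ is the minimal resolution of a module $U$, we put $\Omega^lU:=\Coker(\sP_{l+1}\to\sP_l)$. Any other projective resolution gives the same module up to a projective summand.

By Nakayama's lemma, a map between projective modules which is bijective (resp., injective) on tops is an isomorphism (resp., a split monomorphism).

\subsection{Resolutions with bimodules}
\label{subsec:bimod}
A $B$-$A$--bimodule is a module over $B\otimes_kA^{\op}$, and $A^e:=A\otimes_kA^{\op}$. Resolutions, tops and syzygies of bimodules are always taken over these algebras. A projective bimodule is projective on each side. Hence a projective resolution of a bimodule which is projective on the right splits as a complex of right modules.

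If ${}_BM_A$ is projective on both sides, then $M\otimes_A-$ and $-\otimes_BM$ are exact and preserve projective bimodules. So for bimodules $W$ for which the products are defined,
\begin{equation}
\label{eq:tensor}
M\otimes_A\Omega^lW\simeq\Omega^l(M\otimes_AW)\qquad\mbox{and}\qquad(\Omega^lW)\otimes_BM\simeq\Omega^l(W\otimes_BM).
\end{equation}

\subsection{Singularity categories}
\label{subsec:sing}
A complex is \textit{perfect} if it is quasi-isomorphic to a bounded complex of projective modules. A morphism of $\Db(\modd(R))$ becomes invertible in $\Dsing(R)$ exactly when its cone is perfect. By the long exact sequence, such a morphism induces bijections on $\Tor^R_i(\bar R,-)$ for $i\gg0$.

\subsection{Special types of algebras}
\label{subsec:special}
A semisimple algebra is \textit{separable} if it stays semisimple under every extension of the base field. If $\bar A$ and $\bar B$ are separable, then $\bar A\otimes_k\bar B^{\op}$ is semisimple. It is the quotient of $A\otimes_kB^{\op}$ by a nilpotent ideal, which is therefore the radical. Thus for every $A$-$B$--bimodule $P$,
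\begin{equation}
\label{eq:top}
\tp P=\bar A\otimes_AP\otimes_B\bar B.
\end{equation}

An algebra $A$ is \textit{Gorenstein} if both ${}_AA$ and $A_A$ have finite injective dimension. The injective cogenerator $DA:=\Hom_k(A_A,k)$ then has finite projective dimension, and hence so does every $A$--module of finite injective dimension.

\section{Minimal resolutions of bimodules}

The following is in force for the rest of the paper.

\begin{setup}
\label{Setup}
$A$ and $B$ are finite dimensional $k$--algebras with $\bar A$ and $\bar B$ separable.
\end{setup}

The next statement, with stable isomorphisms in the conclusion, is the one applied in the proof of \cite[Prop.~4.8]{CLW}. We deduce it from the classical description of the terms of a minimal bimodule resolution by means of simple modules; see Eilenberg~\cite{Eil} and Happel~\cite[1.5]{Ha} for the bimodule $A$. The same computation underlies \cite[Lemma~3.5]{Da}. The point is to apply it to a morphism rather than to its cone.

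\begin{lemma}
\label{lem:key}
Let $f\colon U\to V$ be a morphism of $A$-$A$--bimodules, both projective on the right. If $f\otimes_A\bar A$ is invertible in $\Dsing(A)$, then $\Omega^lU\cong\Omega^lV$ as bimodules for all $l\gg0$.
\end{lemma}

\begin{proof}
Lift $f$ to a chain map $g\colon\sP\to\sQ$ of minimal bimodule resolutions. These split on the right, so $g\otimes_A\bar A$ is a lift of $f\otimes_A\bar A$ to projective resolutions over $A$. By \eqref{eq:top} and minimality, $\bar A\otimes_Ag\otimes_A\bar A=\tp g$ is a map of complexes with zero differential. Taking homology gives
\[
\tp g_i=\Tor^A_i(\bar A,f\otimes_A\bar A),
\]
which is bijective for $i\gg0$ by \S\ref{subsec:sing}. By Nakayama's lemma $g_i$ is an isomorphism for $i\gg0$. Hence $\Coker(\sP_{l+1}\to\sP_l)\cong\Coker(\sQ_{l+1}\to\sQ_l)$ for $l\gg0$.
\end{proof}

\section{Singular equivalences of Morita type with level}

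\subsection{Proof of Theorem}
\label{proof_main}
\textit{Step 1: the bimodule $M$.} Let $\sP\to X$ be a projective bimodule resolution. On each side $\sP$ is a projective resolution of a perfect complex, so it is split exact in high degrees. Thus for $s\gg0$ the bimodule $M:=\Coker(\sP_{s+1}\to\sP_s)$ is projective on both sides and $\sP_{\geqslant s}\to\Sigma^sM$ is a quasi-isomorphism. For a bounded complex $Z$ of $A$--modules, $\sP_{<s}\otimes_AZ$ is a bounded complex of projective $B$--modules, because $(B\otimes_kA)\otimes_AZ=B\otimes_kZ$. So the map $\sP\to\Sigma^sM$ induces an isomorphism
\[X\otimes_A^{\mathbf L}-\;\cong\;\Sigma^s(M\otimes_A-)\colon\Dsing(A)\to\Dsing(B).\]
In particular $M\otimes_A-$ is a singular equivalence.

\textit{Step 2: the unit and the counit.} The bimodule $M^\vee:=\Hom_B(M,B)$ is projective on the right. The exact functor $F:=M\otimes_A-$ on modules has the exact right adjoint $G:=\Hom_B(M,-)\cong M^\vee\otimes_B-$. The unit and the counit are $\eta\otimes_A-$ and $\epsilon\otimes_B-$, where
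\[
\eta\colon A\to\Hom_B(M,M)\cong M^\vee\otimes_BM\qquad\mbox{and}\qquad\epsilon\colon M\otimes_AM^\vee\to B
\]
are the bimodule maps given by the right action and by evaluation. Their sources and targets are projective on the right, since $M$ and $M^\vee$ are.

Being right adjoint to an exact functor, $G$ preserves injectives. So $G(B)=M^\vee$ has finite injective dimension over $A$, and $\pd_AM^\vee<\infty$ by \S\ref{subsec:special}. Hence $F$ and $G$, applied degreewise, preserve perfect complexes as well as quasi-isomorphisms. They therefore pass to the singularity categories, along with the unit, the counit and the triangle identities. There $F$ is an equivalence, so the unit and the counit are invertible. In particular $\eta\otimes_A\bar A$ and $\epsilon\otimes_B\bar B$ are invertible in $\Dsing(A)$ and $\Dsing(B)$ respectively.

\textit{Step 3: the bimodule $N$.} Lemma~\ref{lem:key}, applied to $\eta$ and to $\epsilon$, gives
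\begin{equation}
\label{eq:main}
\Omega^l(M^\vee\otimes_BM)\cong\Omega^lA\qquad\mbox{and}\qquad\Omega^l(M\otimes_AM^\vee)\cong\Omega^lB
\end{equation}
for $l\gg0$. Take such an $l\geqslant\pd_AM^\vee$, so that $N:=\Omega^lM^\vee$ is projective on both sides. By \eqref{eq:tensor}, the left hand sides in \eqref{eq:main} are stably isomorphic to $N\otimes_BM$ and $M\otimes_AN$.\qed

\subsection{Proof of Corollary}
\label{proof_cor}
Put $d:=\max\{\vdim(A),\vdim(B)\}$. Steps 2 and 3 apply to the given $M$. A nonzero $A$--module of finite projective dimension $p$ has $\Ext_A^p(-,A)\neq0$, so $\pd_AM^\vee\leqslant d$. It remains to see that \eqref{eq:main} holds stably for all $l\geqslant d$. We treat $A$; the argument for $B$ is the same.

Let $U$ be an $A$-$A$--bimodule which is projective on the right, with projective resolution $\sP$. From $A^e\cong\Hom_k(DA,A)$ we get $\Hom_{A^e}(\sP,A^e)\cong\Hom_A(\sP\otimes_ADA,A)$. Hence for $l\geqslant d$,
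\[
\Ext^1_{A^e}(\Omega^lU,A^e)\cong\Ext_A^{l+1}(U\otimes_ADA,A)=0.
\]
On modules $Y$ with $\Ext^1_{A^e}(Y,A^e)=0$ the syzygy functor of the stable category is fully faithful, by the standard isomorphisms
\[\underline{\Hom}_{A^e}(Y,Y')\cong\Ext_{A^e}^1(Y,\Omega Y')\cong\underline{\Hom}_{A^e}(\Omega Y,\Omega Y').\]
So for $l\geqslant d$, a stable isomorphism $\Omega^{l+1}(M^\vee\otimes_BM)\simeq\Omega^{l+1}A$ yields one between the $l$-th syzygies. Descending induction on $l$ completes the proof.\qed

\section{Algebras which are not Gorenstein}
\label{sec:general}

The Gorenstein hypothesis served in \S\ref{proof_main} only to give $\pd_AM^\vee<\infty$. Without it this can fail: the bimodule $M=A\oplus A^e$ induces the identity of $\Dsing(A)$, while $DA$ is a summand of the left module $M^\vee$. In general we will find $N$ as a direct summand of a syzygy of $M^\vee\otimes_B\Omega^nB$, using a variant of Fitting's lemma.

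\begin{lemma}
\label{lem:fitting}
Let $R$ be an algebra with $\rad(R)^r=0$, where $r\geqslant1$, and let $P^0\to P^1\to\cdots\to P^{2r}$ be maps of projective $R$--modules. If all the composites $\tp P^p\to\tp P^q$ with $p<q$ have the same rank over $k$, then
\[P^r=\im(P^0\to P^r)\oplus\Ker(P^r\to P^{2r}).\]
\end{lemma}

\begin{proof}
Choose a summand $Q$ of $P^0$ whose top is a complement to the kernel of $\tp P^0\to\tp P^1$. By the rank condition, for each $p\geqslant1$ the module $\tp Q$ maps bijectively onto the image of $\tp P^{p-1}\to\tp P^p$. So $Q\to P^p$ is a split monomorphism, and we identify $Q$ with its image. Each induced map $P^{p-1}/Q\to P^p/Q$ lands in the radical, so a composite of $r$ of them is zero. Thus $P^0\to P^r$ has image $Q$, and $P^r\to P^{2r}$ is a retraction onto $Q$.
\end{proof}

We also need the converse of the observation in \S\ref{subsec:sing}. Consider sequences of vector spaces, with two morphisms identified if they agree in all large degrees. By \S\ref{subsec:sing}, $t:=(\Tor_i^A(\bar A,-))_i$ is a functor from $\Dsing(A)$ to this category. It reflects isomorphisms. Indeed, by the calculus of fractions it suffices to consider a morphism $u$ of $\Db(\modd(A))$, and if $t(u)$ is invertible then the cone of $u$ has a bounded minimal resolution.

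\begin{proposition}
\label{prop:right}
Under Setup~\ref{Setup}, let ${}_BM_A$ be projective on both sides, and assume that $F:=M\otimes_A-\colon\Dsing(A)\to\Dsing(B)$ is an equivalence. Then $M\otimes_AN\simeq\Omega^sB$ for some $s\geqslant0$ and some ${}_AN_B$ which is projective on both sides.
\end{proposition}

\begin{proof}
Let $G:=M^\vee\otimes_B-$, which is right adjoint to $F$ on bounded derived categories. Let $\sB$ be the minimal bimodule resolution of $B$ and put $Y^n:=\sB_{\geqslant n}\otimes_B\bar B$. The projections $Y^n\to Y^{n+1}$ identify all the $Y^n$ with $\bar B$ in $\Dsing(B)$. Choose $T$ in $\Dsing(A)$ and an isomorphism $FT\cong\bar B$. Let $b_n\colon GY^n\to T$ be the morphism of $\Dsing(A)$ such that $Fb_n$ is the counit $FGY^n\to Y^n\cong FT$. The $b_n$ are compatible with the transition maps $GY^n\to GY^m$.

\textit{Step 1: the transition maps factor through $T$.} We argue as in the description of morphisms in $\Dsing$ by Keller and Vossieck~\cite{KV}. The complexes $GY^n$ and $Y^n$ vanish in degrees below $n$. So the functors $\varinjlim\Hom_{\Db}(-,GY^n)$ and $\varinjlim\Hom_{\Db}(-,Y^n)$ vanish on perfect complexes, and invert morphisms with perfect cone. By the calculus of fractions, they do not change when $\Db$ is replaced by $\Dsing$. Adjunction therefore gives bijections
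\[
\varinjlim\Hom_{\Dsing(A)}(Z,GY^n)\cong\Hom_{\Dsing(B)}(FZ,\bar B)\cong\Hom_{\Dsing(A)}(Z,T),
\]
whose composite is induced by the $b_n$. Taking $Z=T$, we find compatible morphisms $a_n\colon T\to GY^n$ with $b_na_n=1$, for $n\gg0$. Taking $Z=GY^n$ and comparing $1$ with $a_nb_n$, we see that the transition map $GY^n\to GY^m$ equals $a_mb_n$ for $m\gg n$. Fix $r\geqslant1$ with $\rad(A\otimes_kB^{\op})^r=0$, and choose $n_0<\cdots<n_{2r}$ so that this equality holds for any two of these indices.

\textit{Step 2: construction of $N$.} Let $\sP^p\to G\sB_{\geqslant n_p}$ be minimal bimodule resolutions, and lift the transition maps to chain maps $\sP^0\to\cdots\to\sP^{2r}$. Note that $\sP^p$ is a shifted resolution of $M^\vee\otimes_B\Omega^{n_p}B$, which is projective on the right. The terms of $G\sB$ are also projective on the right, so $\sP^p\otimes_B\bar B$ is a projective resolution of $GY^{n_p}$. As in Lemma~\ref{lem:key} we obtain
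\[\tp\sP^p_i=\Tor^A_i(\bar A,GY^{n_p}),\]
compatibly with the transition maps. By Step 1 there is an $s\geqslant n_{2r}$ such that, for $i\geqslant s$ and $p<q$, the map $\tp\sP_i^p\to\tp\sP_i^q$ is the surjection onto $\Tor_i^A(\bar A,T)$ induced by $b_{n_p}$, followed by the injection induced by $a_{n_q}$. So Lemma~\ref{lem:fitting} applies in each degree $i\geqslant s$. Since images and kernels of chain maps are subcomplexes,
\[\sI:=\im(\sP^0_{\geqslant s}\to\sP^r_{\geqslant s})\]
is a direct summand of the complex $\sP^r_{\geqslant s}$. Hence $\sI$ is a minimal resolution of $\Sigma^sN$, for a bimodule $N$ which is projective on the right.

\textit{Step 3: comparison with $B$.} For $i\geqslant s$, the subspace $\tp\sI_i$ of $\tp\sP^r_i$ is the image of the map induced by $a_{n_r}$. So $t$ inverts the morphism
\[
\sI\otimes_B\bar B\longrightarrow\sP^r_{\geqslant s}\otimes_B\bar B\cong GY^{n_r}\xrightarrow{\ b_{n_r}\ }T
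\]
of $\Dsing(A)$, which is therefore an isomorphism. Its image under $F$ is identified with $h\otimes_B\bar B$, where $h\colon F\sI\to\sB_{\geqslant s}$ is obtained from $F\sP^r\to FG\sB_{\geqslant n_r}\to\sB_{\geqslant n_r}$ by truncating and restricting. Now $h$ is a shifted lift of a map $M\otimes_AN\to\Omega^sB$ between bimodules which are projective on the right, and Lemma~\ref{lem:key} applies to this map. Replacing $N$ by a high syzygy and increasing $s$ accordingly, we get $M\otimes_AN\simeq\Omega^sB$ by \eqref{eq:tensor}.

In particular the left $B$--module $F(N)$ is projective. Since $F$ is a singular equivalence, $\pd_AN<\infty$. Passing to a further syzygy makes $N$ projective on both sides.
\end{proof}

\begin{theorem}
The Theorem of the introduction holds without the assumption that $A$ and $B$ are Gorenstein.
\end{theorem}

\begin{proof}
Take $M$ as in Step 1 of \S\ref{proof_main}, which does not use that assumption, and take $N$ and $s$ as in Proposition~\ref{prop:right}. On $\Dsing(B)$ we have $M\otimes_AN\otimes_B-\cong\Omega^sB\otimes_B-\cong\Sigma^{-s}$, by the same Step 1 applied to the bimodule $B$. So $N\otimes_B-$ is a singular equivalence too. Applying Proposition~\ref{prop:right} to $N$, we find ${}_BM'_A$, projective on both sides, with $N\otimes_BM'\simeq\Omega^{s'}A$. Computing $M\otimes_AN\otimes_BM'$ in two ways with \eqref{eq:tensor} gives $\Omega^{s'}M\simeq\Omega^sM'$. Therefore
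\[
(\Omega^{s'}N)\otimes_BM\simeq N\otimes_B\Omega^{s'}M\simeq N\otimes_B\Omega^sM'\simeq\Omega^{s+s'}A.
\]
Also $M\otimes_A\Omega^{s'}N\simeq\Omega^{s+s'}B$. Thus $(M,\Omega^{s'}N)$ defines a singular equivalence of Morita type with level $s+s'$.
\end{proof}

\end{document}
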